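\documentclass[reqno,a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,tikz-cd}
\usepackage[normalem]{ulem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scG}{\mathscr{G}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfW}{\mathsf{W}}
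\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfj}{\mathsf{j}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ract}{\mathbin{\vartriangleleft}}
\newcommand{\bact}{\mathbin{\blacktriangleleft}}
\newcommand{\eact}{\mathbin{\prec}}
\newcommand{\fibtimes}[2]{\mathbin{{}_{#1}{\times}_{#2}}}

\begin{document}

\title{\bf Adjustment Groupoids and Cartan Connections:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischer, Jalali Farahani, Kim, and Saemann showed that the adjustment groupoids of a Lie groupoid, which serve as classifying spaces for principal groupoid bundles with connection, correspond to Cartan connections. We give a short, self-contained proof for arbitrary Lie groupoids. An adjustment groupoid is canonically an action groupoid, the action is encoded in one vector bundle map, and the Cartan connection is the stabilizer of zero. Computing the failure of the action laws then gives both directions of the theorem at once. Neither the adjoint representation nor the theory of multiplicative forms is needed.
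\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.}
A principal bundle whose structure group is replaced by a Lie groupoid $\scG=(\sfG\rightrightarrows M)$ combines gauge fields and scalar fields into one object. Non-flat connections on such a bundle depend on a further choice on $\scG$, known locally from curved Yang--Mills--Higgs theory~\cite{KS15}. Fischer, Jalali Farahani, Kim, and Saemann~\cite{FJKS} encoded this choice globally in a differential graded (dg-)Lie groupoid, the \emph{adjustment groupoid}. Their main theorem~\cite[Thm.~4.8]{FJKS} identifies adjustment groupoids with Cartan connections on $\scG$. We give a simpler proof of this theorem.

\paragraph{The problem.}
Let $\frg$ be the Lie algebroid of $\scG$, with anchor $\rho$. Gauge transformations of flat connections come from a canonical action $\nu\bact\gamma$ of $\gamma\in\rmT\sfG$ on $\nu\in\frg$, which is defined only if $\rho(\nu)=\rmd\sft(\gamma)$. An adjustment groupoid extends the resulting action groupoid from $\frg[1]$ to $\rmT[1]\frg[1]$. Its definition does not prescribe the space of morphisms, the differential on it, or the composition, so a classification has to determine all three.

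\paragraph{The solution.}
We establish a chain of bijections
\begin{equation}\label{eq:chain}
\left\{\begin{matrix}\text{classes of}\\ \text{adjustment}\\ \text{groupoids}\end{matrix}\right\}
\leftrightarrow
\left\{\begin{matrix}\text{dg-actions}\\ \text{on }\rmT[1]\frg[1]\\ \text{extending }{\bact}\end{matrix}\right\}
\leftrightarrow
\left\{\begin{matrix}\text{unital, associative}\\ \text{linear extensions}\\ {\eact}\text{ of }{\bact}\end{matrix}\right\}
\leftrightarrow
\left\{\begin{matrix}\text{Cartan}\\ \text{connections}\end{matrix}\right\}.
\end{equation}
The first comes from the inverse function theorem, and the second from counting degrees. The third sends $\eact$ to $\caH=\{\gamma\mid 0\eact\gamma=0\}$ and rests on the identity
\begin{equation*}
\nu\eact(\gamma_1\gamma_2)-(\nu\eact\gamma_1)\eact\gamma_2=0\eact(h_1h_2)~,
\end{equation*}
where $h_1,h_2\in\caH$ are suitable horizontal parts of $\gamma_1,\gamma_2$. Thus $\eact$ is associative exactly if $\caH$ is closed under composition.

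\paragraph{State of the art.}
The only earlier proof that we know is the one in~\cite[Sec.~4.3]{FJKS}. It builds the action from the connection 1-form and the adjoint representation~\cite{AC} of a Cartan connection. Associativity is deduced from the multiplicativity of this form, which is taken from~\cite{CSS}. The converse is a separate argument, in which the form and the representation are recovered from the source map. Weak equivalences are treated by a lemma on stacks from~\cite{BX}.

We keep three ideas from that proof: the lifting property of shifted tangent bundles, for which see also~\cite{KS07,SSS}, the truncation of the source map to degree one, and the recovery of $\caH$ as a kernel. Our other ingredients have precedents, too. The action $\bact$ appears in~\cite{LV}. Recognizing an action groupoid by a functor whose target square is a pullback is standard, cf.~\cite[Sec.~1.6]{Mackenzie}. The term $0\eact(h_1h_2)$ is, up to conventions, the basic curvature of~\cite{AC}. Accornero, de Melo, and Struchiner~\cite[Sec.~2.2]{AMS} compare this curvature with the multiplicativity of the connection form by a related splitting of composable vectors. For Cartan connections in general, see~\cite{Blaom}, and for recent work on adjustments of higher groups, see~\cite{Waldorf,BJJ}.

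\paragraph{Results.}
Theorem~\ref{thm:main} is the classification, for every Lie groupoid and for both strict and weak equivalences. It also shows that the classifying isomorphism is unique.

There are two simplifications. First, the functor $\sfa$ of Lemma~\ref{lem:action} determines the morphisms, their differential, and their composition in one step. Second, Lemma~\ref{lem:stabilizer} derives the action laws for $\eact$ directly from those for $\bact$. The properties of the adjoint representation and of the connection form that enter~\cite{FJKS} then become consequences, see Remark~\ref{rem:comparison}. As each step in~\eqref{eq:chain} is a bijection, no separate converse is needed. Beyond the definitions, we use only the elementary facts on graded manifolds in Appendix~\ref{app:graded}.

\section{Lie groupoids and differential graded manifolds}

We first fix our conventions, which are those of~\cite{FJKS}. Formulas containing points of graded manifolds are read on generalized points.

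\subsection{Tangent groupoids and Cartan connections}

Let $\scG=(\sfG\rightrightarrows M)$ be a Lie groupoid with source $\sfs$, target $\sft$, and unit map $\sfe$. The product $g_1g_2$ is defined if $\sfs(g_1)=\sft(g_2)$. The \uline{Lie algebroid} is $\frg=\sfe^*\ker(\rmd\sft)\subset\rmT\sfG$, with anchor $\rho=\rmd\sfs|_\frg$.

Differentiating the structure maps gives the \uline{tangent groupoid} $\rmT\scG=(\rmT\sfG\rightrightarrows\rmT M)$. Its composition is a differential, and hence linear:
\begin{equation}\label{eq:interchange}
(\alpha_1+h_1)(\alpha_2+h_2)=\alpha_1\alpha_2+h_1h_2
\end{equation}
for composable pairs $(\alpha_1,\alpha_2)$ and $(h_1,h_2)$ with $\alpha_i,h_i\in\rmT_{g_i}\sfG$.

\begin{definition}[Cartan connection]
A Cartan connection on $\scG$ is a vector subbundle $\caH\subset\rmT\sfG$ with $\rmT\sfG=\caH\oplus\ker(\rmd\sft)$ that contains all units of $\rmT\scG$ and is closed under composition and inversion.
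\end{definition}

A \uline{right action} of $\scG$ on $N$ along $\psi\colon N\to M$ is a map $N\fibtimes{\psi}{\sft}\sfG\to N$ with
\begin{equation}\label{eq:action_laws}
\psi(n\ract g)=\sfs(g)~,\quad n\ract\sfe(\psi(n))=n~,\quad (n\ract g_1)\ract g_2=n\ract(g_1g_2)~.
\end{equation}
Its \uline{action groupoid} $N\fibtimes{\psi}{\sft}\sfG\rightrightarrows N$ has target $\pr_1$, source $\ract$, and composition $(n,g_1)(n\ract g_1,g_2)=(n,g_1g_2)$. The same definitions apply to \uline{dg-Lie groupoids}, i.e.~groupoid objects in dg-manifolds whose source and target are surjective submersions.

\subsection{Shifted tangent bundles}

Let $(\caB,Q)$ be an N$Q$-manifold. We endow $\rmT[1]\caB$ with the Weil differential $\sfd_\sfW=\rmd+\mathcal{L}_Q$. The zero section $\sfz\colon\caB\to\rmT[1]\caB$ is a dg-map, while the projection $\sfp\colon\rmT[1]\caB\to\caB$ is in general only a graded map. The following fact is well known, cf.~\cite{KS07} and~\cite[Rem.~A.1]{FJKS}.

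\begin{lemma}[Lifting]\label{lem:lifting}
Let $\caX$ be an N$Q$-manifold with body $|\caX|$.
\begin{enumerate}
\item[(i)] The assignment $f\mapsto\sfp\circ f$ is a bijection from dg-maps $\caX\to\rmT[1]\caB$ to graded maps $\caX\to\caB$.
\item[(ii)] For an ordinary manifold $Y$, the assignment $f\mapsto|f|$ is a bijection from dg-maps $\caX\to\rmT[1]Y$ to smooth maps $|\caX|\to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x^i$ be local coordinates on $\caB$. Since $\sfd_\sfW x^i=\rmd x^i+Qx^i$, the functions $(x^i,\sfd_\sfW x^i)$ are coordinates on $\rmT[1]\caB$. Both differentials square to zero, so $f$ is a dg-map exactly if $f^*(\sfd_\sfW x^i)=\sfd_\caX(f^*x^i)$. Thus lifts exist locally and are unique, and therefore they glue. This proves~(i). Part~(ii) is the case $\caB=Y$, because the functions of degree~$0$ on $\caX$ are the functions on $|\caX|$.
\end{proof}

\section{Adjustment groupoids}

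In this section, we recall the objects to be classified and then prove the theorem.

\subsection{The inner action groupoid}

Let $0_g$ denote the zero vector at $g\in\sfG$. The groupoid laws of $\rmT\scG$ show that
\begin{equation}\label{eq:black}
\nu\bact\gamma\coloneqq 0_{g^{-1}}\,\nu\,\gamma~,\qquad \nu\in\frg~,\quad\gamma\in\rmT_g\sfG~,\quad\rho(\nu)=\rmd\sft(\gamma)~,
\end{equation}
is a right action of $\rmT\scG$ on $\frg$ along $\rho$. It is linear in the pair $(\nu,\gamma)$.

The \uline{inner action groupoid} $\scA(\scG)$ of~\cite{FJKS} is the internal groupoid of functors from the pair groupoid of the odd line $\Theta=\IR[-1]$ to $\scG$. It is the action groupoid of~\eqref{eq:black}, shifted in degree:
\begin{equation}
\scA(\scG)=\bigl(\scA_1\rightrightarrows\frg[1]\bigr)~,\qquad\scA_1=\frg[1]\fibtimes{\rho}{\rmd\sft}\rmT[1]\sfG~.
\end{equation}
For completeness, we recall the reason. Points of $\rmT[1]\sfG$ are curves $\Theta\to\sfG$. A functor is of the form $F(\theta_1,\theta_2)=\nu(\theta_1)^{-1}\nu(\theta_2)$ for a unique curve $\nu$ that starts at a unit and has constant target, i.e.~for a unique $\nu\in\frg[1]$. A natural isomorphism with target $F$ is any curve $\gamma$ with $\sft(\gamma(\theta))=\sfs(\nu(\theta))$, and its source corresponds to the curve $\gamma(0)^{-1}\nu(\theta)\gamma(\theta)$, which is $\nu\bact\gamma$. The differentials are generated by precomposition with translations of $\Theta$, so $\rho$ and all structure maps, including $\bact$, are dg-maps. On $\rmT[1]\sfG$ this gives the de~Rham differential, and on $\frg[1]$ the Chevalley--Eilenberg differential~\cite{Severa}.

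\subsection{Adjustment groupoids and their equivalences}

From now on, we write $\caW\coloneqq\rmT[1]\frg[1]$, with zero section $\sfz\colon\frg[1]\to\caW$ and projection $\sfp\colon\caW\to\frg[1]$.

\begin{definition}[Adjustment groupoid, {\cite[Def.~4.7]{FJKS}}]
An adjustment groupoid of $\scG$ consists of a dg-Lie groupoid $\scK=(\scK_1\rightrightarrows\caW)$ and a dg-functor $\Psi\colon\scA(\scG)\to\scK$ for which
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=1.5cm]
\scA_1\arrow[r,"\Psi"]\arrow[d,"\sft"'] & \scK_1\arrow[d,"\sft"]\\
{\frg[1]}\arrow[r,"\sfz"] & \caW
\end{tikzcd}
\end{equation}
is a pullback square.
\end{definition}

An \uline{isomorphism} $(\scK,\Psi)\to(\scK',\Psi')$ is an invertible dg-functor $F$ that is the identity on $\caW$ and satisfies $F\circ\Psi=\Psi'$. A \uline{weak equivalence} is a Morita equivalence that respects the squares~\eqref{eq:square} up to 2-isomorphism. Explicitly, it is a dg-manifold $\caE$ with commuting principal actions of $\scK'$ from the left and of $\scK$ from the right, together with a dg-section $u\colon\caW\to\caE$ of both moment maps such that
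\begin{equation}\label{eq:weak}
\Psi'(a)\cdot u\bigl(\sfz(\sfs(a))\bigr)=u\bigl(\sfz(\sft(a))\bigr)\cdot\Psi(a)\qquad\text{for all }a\in\scA_1~.
\end{equation}
Compatibility with $\Psi$ is left implicit in~\cite{FJKS}. We show in Section~\ref{ssec:Psi} that it is automatic for connected $\sft$-fibers and necessary in general.

Let $\psi\colon\caW\to\rmT[1]M$ be the dg-map with body $\id_M$. We put
\begin{equation}
\caN\coloneqq\caW\fibtimes{\psi}{\rmd\sft}\rmT[1]\sfG~,\qquad\sfj\coloneqq\sfz\times\id\colon\scA_1\to\caN~.
\end{equation}
Lemma~\ref{lem:lifting}(ii) gives $\psi\circ\sfz=\rho$. Hence $\sfj$ is well defined and exhibits $\scA_1$ as the pullback of the surjective submersion $\pr_1\colon\caN\to\caW$ along $\sfz$. We say that a dg-action ${\ract}\colon\caN\to\caW$ of $\rmT[1]\scG$ \uline{extends} $\bact$ if
\begin{equation}\label{eq:extends}
\sfz(\nu)\ract\gamma=\sfz(\nu\bact\gamma)\qquad\text{for all }(\nu,\gamma)\in\scA_1~.
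\end{equation}

\subsection{Classification by Cartan connections}

\begin{theorem}[{cf.~\cite[Thm.~4.8]{FJKS}}]\label{thm:main}
Let $\scG$ be a Lie groupoid. Each Cartan connection $\caH$ on $\scG$ determines an adjustment groupoid $\scA^\sfW_\caH=(\caN\rightrightarrows\caW)$. Every adjustment groupoid of $\scG$ is isomorphic to $\scA^\sfW_\caH$ for exactly one $\caH$, and by exactly one isomorphism. Weakly equivalent adjustment groupoids are isomorphic.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:action}, \ref{lem:linear}, and~\ref{lem:stabilizer} below are the three bijections in~\eqref{eq:chain}. They prove everything except the last sentence.

Given a weak equivalence $(\caE,u)$, consider the equation
\begin{equation*}
k'\cdot u(\sfs(k))=u(\sft(k))\cdot k~,\qquad k\in\scK_1~,\quad k'\in\scK'_1~,
\end{equation*}
for morphisms $k,k'$ with the same source and the same target. By principality, each of $k$ and $k'$ determines the other, so $k\mapsto k'$ is an invertible dg-map. It respects composition because the two actions commute, and it takes $\Psi$ to $\Psi'$ by~\eqref{eq:weak}.
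\end{proof}

We begin with the passage from groupoids to actions.

\begin{lemma}[Adjustment groupoids are action groupoids]\label{lem:action}
The action groupoid of a dg-action extending $\bact$ is an adjustment groupoid, with $\Psi=\sfj$. Every adjustment groupoid is isomorphic to exactly one of these, by exactly one isomorphism.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:extends} says that $\sfj$ is a functor, and we saw that its target square is a pullback. This is the first claim.

Now let $(\scK,\Psi)$ be any adjustment groupoid. Locally, the submersion $\sft$ is a projection $\caW\times\caF\to\caW$, and by~\eqref{eq:square} the map $\Psi$ is then $\sfz\times\id\colon\frg[1]\times\caF\to\caW\times\caF$. It follows that $\scK_1$ is an N$Q$-manifold and that $\Psi$ identifies the body of $\scK$ with $\scG$. Moreover, $\Psi$ is bijective on the $\sft$-vertical tangent spaces at each $g\in\sfG$, and so is $\sfj$, for the same reason.

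By Lemma~\ref{lem:lifting}(ii), there is a unique dg-map $\sfa\colon\scK_1\to\rmT[1]\sfG$ with body $\id_\sfG$. By the same lemma, the identities
\begin{equation}\label{eq:anchor}
\begin{gathered}
\rmd\sft\circ\sfa=\psi\circ\sft~,\quad\rmd\sfs\circ\sfa=\psi\circ\sfs~,\quad\sfa\circ\sfe=\rmd\sfe\circ\psi~,\\
\sfa(k_1k_2)=\sfa(k_1)\sfa(k_2)~,\quad\sfa\circ\Psi=\pr_2
\end{gathered}
\end{equation}
hold because they hold on bodies. Thus $\Phi\coloneqq(\sft,\sfa)\colon\scK_1\to\caN$ is a dg-map over $\caW$ with $\Phi\circ\Psi=\sfj$. It is therefore the identity on bodies and bijective on vertical tangent spaces. On the quotients by these, which are the tangent spaces of $\caW$, it induces the identity. By the inverse function theorem, $\Phi$ is invertible.

Put ${\ract}\coloneqq\sfs\circ\Phi^{-1}$. By~\eqref{eq:anchor}, we have $\psi(V\ract\gamma)=\rmd\sfs(\gamma)$ for $(V,\gamma)\in\caN$, as well as
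\begin{equation*}
\Phi(\sfe(V))=\bigl(V,\rmd\sfe(\psi(V))\bigr)~,\qquad\Phi(k_1k_2)=\bigl(\sft(k_1),\sfa(k_1)\sfa(k_2)\bigr)~.
\end{equation*}
The identities $\sfs(\sfe(V))=V$ and $\sfs(k_1k_2)=\sfs(k_2)$ now become the remaining laws in~\eqref{eq:action_laws}, and $\sfs\circ\Psi=\sfz\circ\sfs$ becomes~\eqref{eq:extends}. So $\Phi$ is an isomorphism onto the action groupoid of $\ract$.

Any isomorphism onto such an action groupoid has first component $\sft$, and its second component has body $\id_\sfG$. It therefore equals $\Phi$, and the action equals $\sfs\circ\Phi^{-1}$.
\end{proof}

Next, we remove the gradings and the differentials.

\begin{definition}[Linear extension]
A linear extension of $\bact$ is a map of vector bundles over $\sfG$,
\begin{equation*}
\sft^*\frg\oplus\rmT\sfG\to\sfs^*\frg~,\qquad(\nu,\gamma)\mapsto\nu\eact\gamma~,
\end{equation*}
such that $\nu\eact\gamma=\nu\bact\gamma$ whenever $\rho(\nu)=\rmd\sft(\gamma)$. It is called unital and associative, respectively, if
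\begin{equation}\label{eq:linear_laws}
\nu\eact\rmd\sfe(v)=\nu\qquad\text{and}\qquad(\nu\eact\gamma_1)\eact\gamma_2=\nu\eact(\gamma_1\gamma_2)
\end{equation}
for all $v\in\rmT M$, all composable $\gamma_1,\gamma_2\in\rmT\sfG$, and all $\nu\in\frg$ over the appropriate point of $M$.
\end{definition}

\begin{lemma}[Reduction to degree one]\label{lem:linear}
The formula
\begin{equation}\label{eq:truncation}
\sfp(V\ract\gamma)=\sfp(V)\eact\gamma
\end{equation}
is a bijection between dg-actions $\ract$ extending $\bact$ and unital, associative linear extensions $\eact$ of $\bact$.
\end{lemma}
\begin{proof}
Let $m$ and $\xi$ be the local coordinates on $\frg[1]$ of degrees $0$ and $1$. In the coordinates $(m,\xi,\sfd_\sfW m,\sfd_\sfW\xi)$ on $\caW$, the map $(\sfp,\psi)\colon\caW\to(\frg\oplus\rmT M)[1]$ forgets only the coordinates $\sfd_\sfW\xi$. These have degree~$2$, so they cannot occur in a graded map to $\frg[1]$. Lemma~\ref{lem:lifting}(i) therefore gives bijections
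\begin{equation}\label{eq:bijection_n}
\left\{\begin{matrix}\text{dg-maps}\\ \caW\fibtimes{\psi}{\rmd\sft}\rmT[1]\sfG^{(n)}\to\caW\end{matrix}\right\}
\;\cong\;
\left\{\begin{matrix}\text{vector bundle maps}\\ \sft^*\frg\oplus\rmT\sfG^{(n)}\to\frg\end{matrix}\right\}.
\end{equation}
Here $\sfG^{(n)}$ is the manifold of composable $n$-tuples, $\sft$ is the target of the first entry, and $\sfG^{(0)}=M$.

For $n=1$, this is~\eqref{eq:truncation}. Both sides of~\eqref{eq:extends} are dg-maps to $\caW$, so this equation can be tested after applying $\sfp$. It then says that $\eact$ is a linear extension of $\bact$. In that case $\ract$ has body $\sfs$, and the first law in~\eqref{eq:action_laws} holds by Lemma~\ref{lem:lifting}(ii). Under~\eqref{eq:bijection_n} with $n=0$ and $n=2$, the other two laws turn into~\eqref{eq:linear_laws}.
\end{proof}

What remains is linear algebra in $\rmT\scG$.

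\begin{lemma}[The stabilizer of zero]\label{lem:stabilizer}
The assignment
\begin{equation*}
{\eact}\;\mapsto\;\caH\coloneqq\{\gamma\in\rmT\sfG\mid0\eact\gamma=0\}
\end{equation*}
is a bijection from linear extensions of $\bact$ to vector bundle complements of $\ker(\rmd\sft)$. The extension is unital and associative exactly if $\caH$ is a Cartan connection.
\end{lemma}
\begin{proof}
For $\gamma\in\ker(\rmd\sft)_g$, we have $0\eact\gamma=0\bact\gamma=0_{g^{-1}}\gamma$. This is left translation, an isomorphism $\ker(\rmd\sft)\to\sfs^*\frg$. Hence $\caH$ is a smooth complement of $\ker(\rmd\sft)$.

Conversely, given a complement $\caH$, each pair $(\nu,\gamma)$ splits uniquely as
\begin{equation}\label{eq:split}
(\nu,\gamma)=(\nu,\alpha)+(0,h)\qquad\text{with}\qquad\rmd\sft(\alpha)=\rho(\nu)~,\quad h\in\caH~.
\end{equation}
Indeed, $h$ is the lift of $\rmd\sft(\gamma)-\rho(\nu)$ to $\caH$. So exactly one linear extension vanishes on $0\oplus\caH$, namely
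\begin{equation}\label{eq:formula}
\nu\eact\gamma=\nu\bact\alpha~.
\end{equation}
Its stabilizer of zero is a complement containing $\caH$, and hence equals $\caH$. This proves the bijection.

We now compute the failure of the two laws~\eqref{eq:linear_laws}. Since $\nu\bact\rmd\sfe(\rho(\nu))=\nu$, linearity gives
\begin{equation}
\nu\eact\rmd\sfe(v)-\nu=0\eact\rmd\sfe(v-\rho(\nu))~.
\end{equation}
So $\eact$ is unital exactly if $\caH$ contains all units.

For composable $\gamma_1,\gamma_2$, apply~\eqref{eq:split} to $(\nu,\gamma_1)$ and to $(\nu\eact\gamma_1,\gamma_2)$, and write $\gamma_i=\alpha_i+h_i$. Then $\rmd\sft(\alpha_2)=\rho(\nu\bact\alpha_1)=\rmd\sfs(\alpha_1)$. Thus $\alpha_1,\alpha_2$ are composable, and by subtraction so are $h_1,h_2$. By~\eqref{eq:interchange}, and because $\bact$ is an action,
\begin{equation}\label{eq:associator}
\begin{aligned}
\nu\eact(\gamma_1\gamma_2)&=\nu\bact(\alpha_1\alpha_2)+0\eact(h_1h_2)\\
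&=(\nu\bact\alpha_1)\bact\alpha_2+0\eact(h_1h_2)\\
&=(\nu\eact\gamma_1)\eact\gamma_2+0\eact(h_1h_2)~.
\end{aligned}
\end{equation}
Every composable pair in $\caH$ occurs here: take $\nu=0$ and $\gamma_i=h_i$. So $\eact$ is associative exactly if $\caH$ is closed under composition.

Finally, if both laws hold and $h\in\caH$, then $0\eact h^{-1}=(0\eact h)\eact h^{-1}=0$. So $\caH$ is also closed under inversion.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The groupoid $\scA^\sfW_\caH$ is the action groupoid of the action given by~\eqref{eq:truncation} and~\eqref{eq:formula}.

\begin{remark}[Connection form and adjoint representation]\label{rem:comparison}
By~\eqref{eq:formula}, $\vartheta^{\rm tot}(\gamma)\coloneqq0\eact\gamma$ is the left translate of the vertical part of $\gamma$, i.e.~the connection 1-form of $\caH$. Likewise, $\mathrm{Ad}_{g^{-1}}\nu\coloneqq\nu\eact0_g$ equals $0_{g^{-1}}\,\nu\,\alpha$ with $\alpha\in\caH_g$ the lift of $\rho(\nu)$, which is the adjoint action. Hence
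\begin{equation*}
\nu\eact\gamma=\mathrm{Ad}_{g^{-1}}\nu+\vartheta^{\rm tot}(\gamma)~,
\end{equation*}
and our $\scA^\sfW_\caH$ is the groupoid constructed in~\cite{FJKS}. On zero vectors, the laws~\eqref{eq:linear_laws} say that $\mathrm{Ad}$ is a representation. For $\nu=0$, associativity is the multiplicativity equation $\vartheta^{\rm tot}(\gamma_1\gamma_2)=\mathrm{Ad}_{g_2^{-1}}\vartheta^{\rm tot}(\gamma_1)+\vartheta^{\rm tot}(\gamma_2)$ of~\cite{CSS}.
\end{remark}

\section{Examples}

The following examples illustrate formula~\eqref{eq:formula} and the notion of isomorphism. The proof above does not depend on them.

\subsection{Lie groups and pair groupoids}

\begin{example}[Lie groups]
For $M=*$, the only complement is $\caH=0$. In matrix notation, $\nu\eact\gamma=g^{-1}\nu g+g^{-1}\gamma$, the usual gauge transformation of a connection. The adjustment groupoid is unique up to a unique isomorphism.
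\end{example}

\begin{example}[Pair groupoids]
For $\sfG=M\times M$ with $\sft=\pr_1$, we have $\frg\cong\rmT M$ and $\nu\bact(\nu,v)=v$. A complement of $\ker(\rmd\sft)$ consists of the graphs of a smooth family of linear maps $P_{xy}\colon\rmT_xM\to\rmT_yM$, and
\begin{equation*}
\nu\eact(v_1,v_2)=v_2-P_{xy}(v_1-\nu)~.
\end{equation*}
The laws~\eqref{eq:linear_laws} read as $P_{xx}=\id$ and $P_{xz}=P_{yz}\circ P_{xy}$. An adjustment groupoid therefore exists exactly if $M$ is parallelizable.
\end{example}

\subsection{The role of the functor \texorpdfstring{$\Psi$}{Psi}}\label{ssec:Psi}

Let $F\colon\scA^\sfW_\caH\to\scA^\sfW_{\caH'}$ be a dg-functor that is the identity on objects, with no condition on $\Psi$. By Lemma~\ref{lem:lifting}(ii), $F=\id\times\rmd f$ for an endomorphism $f$ of $\scG$ over $\id_M$. By~\eqref{eq:bijection_n}, such an $f$ defines a functor exactly if
\begin{equation}\label{eq:f}
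\nu\eact'\rmd f(\gamma)=\nu\eact\gamma\qquad\text{for all }(\nu,\gamma)~.
\end{equation}
Taking $\nu=0$ and $\gamma\in\frg$ shows that $f$ induces the identity on $\frg$. Hence $f$ commutes with the flows of left-invariant vector fields. If the $\sft$-fibers are connected, this forces $f=\id$, and compatibility with $\Psi$ is automatic. In general, it cannot be dropped.

\begin{example}[A disconnected Lie group bundle]
Let $\scG$ be the trivial bundle over $M=\IR$ with fiber the group $\IR\times\mathbb{Z}$, and write its elements as $(m,x,n)$. The distinct Cartan connections $\caH=\ker(\rmd x)$ and $\caH'=\ker(\rmd x-n\,\rmd m)$ give
\begin{equation*}
\nu\eact\gamma=\nu+\rmd x(\gamma)~,\qquad\nu\eact'\gamma=\nu+(\rmd x-n\,\rmd m)(\gamma)~.
\end{equation*}
The automorphism $f(m,x,n)=(m,x+nm,n)$ satisfies~\eqref{eq:f}. So the two dg-Lie groupoids are isomorphic over $\caW$, although they are not isomorphic as adjustment groupoids.
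\end{example}

\appendix

\section{Conventions on graded manifolds}\label{app:graded}

\paragraph{N$Q$-manifolds.}
A \uline{dg-manifold} is a $\mathbb{Z}$-graded manifold with a vector field of degree~$1$ that squares to zero. It is an \uline{N$Q$-manifold} if all its coordinate functions have non-negative degree. Its functions are then locally smooth in the coordinates of degree~$0$, which are coordinates on the \uline{body}, and polynomial in the others. For a vector bundle $E$, the linear fiber coordinates on $E[1]$ have degree~$1$. Hence graded maps $E[1]\to E'[1]$ are the same as vector bundle maps $E\to E'$ covering some smooth map of the bases.

\paragraph{Submersions.}
The \uline{tangent space} at a point of the body is the graded vector space spanned by the derivatives with respect to all coordinates. A \uline{submersion} is a map that is a projection in suitable local coordinates. This is equivalent to surjectivity on all tangent spaces~\cite[Thm.~4.36]{Vysoky}. The pullback of a submersion along any map exists, and it is obtained locally by replacing the base and keeping the fiber coordinates. For dg-maps, it inherits a differential and is the pullback in dg-manifolds.

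\paragraph{Inverse function theorem.}
A dg-map of N$Q$-manifolds is invertible if it is a diffeomorphism on bodies and bijective on all tangent spaces. Indeed, the column of coordinates of degree $k>0$ pulls back locally to $J_kx_k+R_k$. Here $x_k$ is the corresponding column on the domain, $J_k$ is an invertible matrix of functions on the body, and $R_k$ involves only coordinates of degree less than~$k$. One solves for $x_k$ by induction on $k$. The local inverses are unique and therefore glue, and the inverse of a dg-map is a dg-map.

\end{document}
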